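\documentclass[epjST]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{textcomp}
\begin{document}
\title{Non-perturbative plasma effects on Rydberg excitons in cuprous oxide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
We derive the absorption spectrum of Rydberg excitons in a dilute plasma of classically moving electrons and holes, to all orders in the exciton-carrier interaction, in the limit of large principal quantum number $n$. For slow, uncorrelated carriers the contrast of the series drops by the factor $\exp[-(16\sqrt6\,\pi^3/5)\rho_{\rm eh}a_{\rm X}^3n^{15/2}]$, whatever the quantum defects. Carrier motion enters only in fourth order in the thermal velocity, and the effect of screening is bounded from both sides in mean-field theory. It follows that bleaching and broadening cannot both be negligible, contrary to the result of diagonalising the effective plasma Hamiltonian.
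}
\maketitle

\section{Introduction}
\label{intro}

The yellow exciton series of cuprous oxide (Cu$_2$O) has been resolved up to principal quantum numbers as high as $n=25$ \cite{nature2014}. States of this size respond to very few charges. Their lines fade into an apparent continuum when a dilute electron-hole plasma is created \cite{heckoetter2018}. Static charged impurities act similarly, as Kr\"uger, Stolz and Scheel showed by averaging numerical Stark spectra \cite{krueger2020}.

How much of the fading is due to free carriers has remained unclear. A Debye potential reduces the oscillator strength \cite{walther2020}, but it is inconsistent with the measured shifts \cite{stolz2022}. Semkat, Fehske and Stolz \cite{semkat2021} diagonalised the dynamically screened pair Hamiltonian of Ref.\ \cite{semkat2019}. For the bound lines they found oscillator strengths enhanced by up to 1\,\% and widths below 1~\textmu eV, and they excluded the plasma as a cause of bleaching. Later work added a width due to scattering by plasmon-phonon modes \cite{stolz2021,stolz2022}. Most recently, Amer, Walther and Robicheaux \cite{amer2026} obtained lifetimes from simulations of a classical plasma. They suggest that the Schr\"odinger equation of the pair in such a plasma would give reliable predictions, but they replace the exciton by a classical orbit or a harmonic oscillator.

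Here we solve that Schr\"odinger equation for large $n$, with arbitrary quantum defects and with all transitions that change $n$ or the angular momentum. We combine two established ideas. One is the expansion of a Rydberg spectrum in returns of a radial orbit \cite{du1988,gao1992}, which also applies in time-dependent fields \cite{haggerty2000}. The other is the average over independent perturbers due to Holtsmark \cite{holtsmark1919} and Anderson \cite{anderson1952}. The exponent $15/2$ that results is familiar from the Inglis--Teller estimate for the merging of hydrogen lines \cite{inglis1939}. To our knowledge, the exact law for the contrast, its independence of the quantum defects, its correction for carrier motion and the screening bounds are new.

\section{Theoretical approach}

\subsection{Exciton states}
\label{states}

We set $\hbar=m_{\rm r}=e^2/(4\pi\varepsilon_0\varepsilon_{\rm b})=1$, where $m_{\rm r}$ is the reduced mass and $\varepsilon_{\rm b}$ the background dielectric constant. Lengths are then in units of the exciton Bohr radius $a_{\rm X}$ and energies in units of $2\,\mathrm{Ry}$. Near level $n$, the spacing is $\Delta_n=n^{-3}$ and the Kepler period is $2\pi n^3$. For a pair whose centre of mass rests at the origin,
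\begin{equation}\label{ham}
\mathcal{H}(t)=\mathcal{H}_0+\sum_i q_i\left[\frac{1}{|\mathbf{R}_i(t)-\mathbf{r}_{\rm h}|}-\frac{1}{|\mathbf{R}_i(t)-\mathbf{r}_{\rm e}|}\right],
\end{equation}
with $\mathbf{r}_{\rm e}=\mathbf{r}\,m_{\rm r}/m_{\rm e}$, $\mathbf{r}_{\rm h}=-\mathbf{r}\,m_{\rm r}/m_{\rm h}$ and $q_i=\pm1$. The model is defined by three assumptions.

(i) $\mathcal{H}_0$ is spherically symmetric and Coulombic outside a core of fixed size. Its high levels lie at $-1/(2\nu^2)$, where $\nu$ is an integer minus the quantum defect $\delta_l$. The pure Coulomb case $\delta_l=0$ is the unperturbed problem of Ref.\ \cite{semkat2021}.

(ii) The carriers move on straight lines $\mathbf{R}_i(t)$. Those of species $a$ are Poisson distributed with density $\rho_a$ and have Maxwellian velocities with temperature $T_a$. In a neutral plasma, $\rho_{\rm e}=\rho_{\rm h}=\rho_{\rm eh}$. Impurities can be included as a species at rest.

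(iii) All other damping gives the states near level $n$ a common full width $\Gamma_0>0$. We write $\gamma=\pi\Gamma_0/\Delta_n$.

The relevant length and the relevant measure of carrier motion are
\begin{equation}\label{scales}
L=(3\pi n^5)^{1/2},\qquad
\sigma_a^2=\left(\frac{2\pi n^3}{L}\right)^2\frac{k_{\rm B}T_a}{m_a}
=\frac{2\pi}{3}\,n\,\frac{m_{\rm r}}{m_a}\frac{k_{\rm B}T_a}{\mathrm{Ry}}\,.
\end{equation}
A charge at distance $L$ changes the phase of the pair by about one radian per period, and $\sigma_aL$ is the thermal displacement per period. We let $n\to\infty$ at arbitrary fixed values of $\rho_aL^3$, $\sigma_a$ and $\gamma$.

For mobile carriers, the parameters neglected in (ii) all vanish in this limit. The thermal wavelength divided by $L$ scales as $n^{-2}$, and so does $\Delta_n/k_{\rm B}T$, which measures the back-action on the carriers. The coupling $1/(Lk_{\rm B}T)$ scales as $n^{-3/2}$. The slowest parameter is $K=\kappa L\propto n^{-3/4}$, where $\kappa^2=8\pi\rho_{\rm eh}/k_{\rm B}T$. We return to it in Sect.\ \ref{screening}.

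Consider the states with $\nu=n+\lambda$, $\lambda=j-\delta_l$, at fixed integers $j$ and $l$. We choose their radial functions positive at large $r$. The radial Kepler orbit is $r=n^2\zeta(\theta)$, $t=n^3\theta$, with
\begin{equation}
\zeta=1-\cos\xi\,,\qquad\theta=\xi-\sin\xi\,,\qquad\int_0^{2\pi}\mathrm{d}\theta\,\zeta(\theta)=3\pi\,.
\end{equation}
We need the correspondence limit of the radial integrals (cf.\ Ref.\ \cite{davydkin1981}),
\begin{equation}\label{radial}
\lim_{n\to\infty}\frac{\langle n+\lambda',l'|r^p|n+\lambda,l\rangle}{n^{2p}}
=\int_0^{2\pi}\frac{\mathrm{d}\theta}{2\pi}\,\zeta^p(\theta)\,\mathrm{e}^{\mathrm{i}(\lambda-\lambda')(\theta-\pi)},\qquad p=1,2\,.
\end{equation}
It follows from the asymptotic form $(2/\pi\nu^3p_r)^{1/2}\cos(\int_r^{r_{\rm t}}p_r\,\mathrm{d}r-\pi/4)$ of the reduced radial functions, where $p_r$ is the radial momentum and $r_{\rm t}$ the outer turning point. Up to $O(1/n)$, the phases of two such functions differ by the energy difference times the time of flight to $r_{\rm t}$, i.e., by $(\lambda-\lambda')|\theta-\pi|$. The term with the sum of the phases averages out, and $\mathrm{d}r/p_r=n^3\mathrm{d}\theta$.

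The right-hand side of Eq.\ (\ref{radial}) is a matrix element of $\zeta^p$ between the $\theta$-dependent factors of
\begin{equation}
e_{jlm}(\theta,\mathbf{u})=(2\pi)^{-1/2}\,\mathrm{e}^{\mathrm{i}(j-\delta_l)(\theta-\pi)}\,Y_{lm}(\mathbf{u})\,,\qquad\mathbf{u}=\mathbf{r}/r\,.
\end{equation}
These functions form a complete orthonormal set on $[0,2\pi]\times S^2$. Let $\mathcal{T}_n$ map $e_{jlm}$ to the bound state $|n+j-\delta_l,l,m\rangle$, or to zero if there is none. With $\tau=t/n^3$, the exact evolution $\mathcal{U}_n(\tau)$ is generated by $h_n=n^3[\mathcal{H}+1/(2n^2)]$. We now show that it converges to the evolution given by
\begin{equation}\label{transport}
\mathrm{i}\partial_\tau\psi=h\psi\,,\qquad h=-\mathrm{i}\partial_\theta+\mathcal{V}\,,\qquad\psi|_{\theta=0}=S\,\psi|_{\theta=2\pi}\,,
\end{equation}
where $SY_{lm}=\mathrm{e}^{2\pi\mathrm{i}\delta_l}Y_{lm}$ and
\begin{equation}\label{coupling}
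\mathcal{V}=-\frac{\zeta(\theta)}{3\pi}\sum_iq_i\,\frac{\mathbf{u}\cdot\mathbf{X}_i(\tau)}{|\mathbf{X}_i(\tau)|^3}\,,\qquad
\mathbf{X}_i(\tau)=\frac{\mathbf{R}_i}{L}=\mathbf{X}_i+\mathbf{V}_i\frac{\tau}{2\pi}\,.
\end{equation}
The scaled positions $\mathbf{X}_i$ have density $\rho_aL^3$, and each component of $\mathbf{V}_i$ has variance $\sigma_a^2$. Their distribution is thus independent of $n$. We keep only carriers with $|\mathbf{X}_i|<X_{\rm max}$ and let $X_{\rm max}\to\infty$ at the end. With probability one there are finitely many and none crosses the origin, so $\mathcal{V}$ is bounded.

For every basis function, $\|(h_n\mathcal{T}_n-\mathcal{T}_nh)e_{jlm}\|\to0$ uniformly on bounded intervals of $\tau$. There are three contributions to check. First, the unperturbed eigenvalue of $h_n$ tends to $j-\delta_l$, which is the eigenvalue of $-\mathrm{i}\partial_\theta$. Second, the terms of $h_n$ beyond the dipole coupling are $O(n^3r^2/L^3)=O(n^{-1/2})$ for $r<3n^2$. For larger $r$ the wave function is exponentially small, while the Coulomb singularities are locally square integrable. Third, the dipole coupling equals $\mathcal{V}$ with $\zeta$ replaced by $r/n^2$. Applied to $\mathcal{T}_ne_{jlm}$, it gives a vector whose components tend to those of $\mathcal{V}e_{jlm}$, by Eq.\ (\ref{radial}) with $p=1$. Its norm tends to $\|\mathcal{V}e_{jlm}\|$, by the case $p=2$. Since the basis is complete, no weight is left for remote levels or the continuum, and the convergence holds in norm.

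Let $\Pi_N$ project on $|j|,l\le N$ and let $\psi$ solve Eq.\ (\ref{transport}). Then $\mathrm{i}\partial_\tau\Pi_N\psi=h\Pi_N\psi+[\Pi_N,\mathcal{V}]\psi$, and the unitarity of $\mathcal{U}_n$ gives
\begin{align}
&\|\mathcal{U}_n(\tau)\mathcal{T}_n\Pi_N\psi(0)-\mathcal{T}_n\Pi_N\psi(\tau)\|\nonumber\\
&\qquad\le\int_0^\tau\mathrm{d}\tau'\left\{\|(h_n\mathcal{T}_n-\mathcal{T}_nh)\Pi_N\psi\|+\|[\Pi_N,\mathcal{V}]\psi\|\right\}.
\end{align}
The first term vanishes for $n\to\infty$. The second is independent of $n$ and vanishes for $N\to\infty$, because $\mathcal{V}$ is bounded. This proves the convergence for almost every configuration. Transition amplitudes are bounded, so their plasma averages converge as well.

\subsection{Absorption spectrum}

Light creates $P$ states, with oscillator strengths $f^{(0)}\propto(n^2-1)/n^5$ \cite{elliott1957}. For $|j|\ll n$ the amplitudes are equal in magnitude, and in our convention they alternate in sign. The created state is therefore $\delta(\theta)Y_{1m}(\mathbf{u})$. We replace $\delta(\theta)$ by a box of height $1/\epsilon$ on $(0,\epsilon)$, which cuts off lines more than about $1/\epsilon$ spacings away, and let $\epsilon\to0$ after $n\to\infty$.

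Equation (\ref{transport}) is of first order and is solved along its characteristics. The box moves in $\theta$ with unit velocity at fixed $\mathbf{u}$, and $S$ acts whenever it re-enters at $\theta=0$. During the $j$th period it is multiplied by
\begin{equation}\label{U}
U_j=\exp\Big[\mathrm{i}\sum_iq_i\,\mathbf{u}\cdot\mathbf{E}_j(\mathbf{X}_i,\mathbf{V}_i)\Big],\qquad
\mathbf{E}_j=\int_{j-1}^{j}\mathrm{d}s\,w(s)\frac{\mathbf{X}+\mathbf{V}s}{|\mathbf{X}+\mathbf{V}s|^3}\,.
\end{equation}
Here $w(s)=\frac23\zeta(2\pi s)$ has period one and mean one. The overlap with the initial state is a train of pulses at $\tau=2\pi k$ with weights
\begin{equation}\label{Dk}
D_k=\frac13\sum_m\Big\langle\langle Y_{1m}|SU_k\cdots SU_1|Y_{1m}\rangle\Big\rangle_{\rm plasma}.
\end{equation}
The absorption is the Fourier transform of the damped overlap. Normalised to unit mean, it reads
\begin{equation}\label{A}
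A(x)=1+2\,\mathrm{Re}\sum_{k=1}^\infty D_k\,\mathrm{e}^{2\pi\mathrm{i}kx-\gamma k},
\end{equation}
where $x$ is the detuning from $-1/(2n^2)$ in units of $\Delta_n$. Without plasma, $D_k=D_k^{(0)}=\mathrm{e}^{2\pi\mathrm{i}k\delta_1}$, which gives Lorentzians of full width $\Gamma_0$ at $x=j-\delta_1$.

To perform the average, we insert the kernel of $S$,
\begin{equation}
S(\mathbf{u},\mathbf{u}')=\delta(\mathbf{u},\mathbf{u}')+\sum_l\frac{2l+1}{4\pi}\left(\mathrm{e}^{2\pi\mathrm{i}\delta_l}-1\right)P_l(\mathbf{u}\cdot\mathbf{u}')\,.
\end{equation}
For given directions $\mathbf{u}_1,\dots,\mathbf{u}_k$, the phase is a sum over carriers. For Poisson points of density $\rho$, the mean of $\prod_ig(\mathbf{X}_i)$ is $\exp[-\rho\int\mathrm{d}^3X(1-g)]$. The imaginary part of this exponent cancels under $(\mathbf{X},\mathbf{V})\to(-\mathbf{X},-\mathbf{V})$. With $\sum_mY_{1m}^*(\mathbf{u})Y_{1m}(\mathbf{u}')=3\,\mathbf{u}\cdot\mathbf{u}'/4\pi$, we obtain
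\begin{align}
D_k&=\mathrm{e}^{2\pi\mathrm{i}\delta_1}\int\mathrm{d}\mathbf{u}_1\cdots\mathrm{d}\mathbf{u}_k\,\frac{\mathbf{u}_k\cdot\mathbf{u}_1}{4\pi}\,\mathrm{e}^{-W_k}\prod_{j=1}^{k-1}S(\mathbf{u}_{j+1},\mathbf{u}_j)\,,\label{Dfull}\\
W_k&=\sum_a\rho_aL^3\Big\langle\int\mathrm{d}^3X\Big[1-\cos\sum_{j=1}^k\mathbf{u}_j\cdot\mathbf{E}_j\Big]\Big\rangle_a\,,\label{W}
\end{align}
where $\langle\dots\rangle_a$ is the Maxwell average. The integrand of $W_k$ is bounded and decays as $X^{-4}$. We can therefore let $X_{\rm max}\to\infty$, and no cut-off is needed for close collisions.

Equations (\ref{A})--(\ref{W}) give the whole spectrum for all values of $\rho_aL^3$, $\sigma_a$ and $\delta_l$. By isotropy, $W_1$ does not depend on $\mathbf{u}_1$, so that
\begin{equation}\label{D1}
D_1=D_1^{(0)}\mathrm{e}^{-B},\qquad B=W_1\,.
\end{equation}
The averaged $U_1$ is a multiple of the identity. Hence the factor $\mathrm{e}^{-B}$ is unchanged if $S$ in Eq.\ (\ref{transport}) is replaced by any other unitary matrix, for example one of cubic symmetry.

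\subsection{Carrier motion}

For carriers at rest, $\mathbf{E}_j=\mathbf{X}/X^3$. Rescaling $\mathbf{X}$ gives
\begin{equation}\label{static}
W_k=B_0\,|\mathbf{u}_1+\dots+\mathbf{u}_k|^{3/2},\qquad B_0=I_0L^3\sum_a\rho_a\,,
\end{equation}
with Holtsmark's integral
\begin{equation}\label{I0}
I_0=\int\mathrm{d}^3X\left[1-\cos\frac{\mathbf{u}\cdot\mathbf{X}}{X^3}\right]
=2\pi\int_0^\infty\mathrm{d}y\,\frac{y-\sin y}{y^{7/2}}=\frac{8\pi}{15}\sqrt{2\pi}\,.
\end{equation}

For moving carriers we evaluate $W_k$ with all $\mathbf{u}_j$ equal. This covers $k=1$ for any quantum defects, and every $k$ in the Coulomb case. The sum $\sum_j\mathbf{E}_j$ is then the field of a segment of length $kV$ and total charge $k$. Rescaling $\mathbf{X}$ by $\sqrt k$ makes the charge unity and extracts a factor $k^{3/2}$. Since
\begin{equation}
\int_0^1\mathrm{d}s\,w(s)\left(s-\tfrac12\right)^2=\int_{-\pi}^{\pi}\frac{\mathrm{d}z}{12\pi^3}(1+\cos z)^2(z+\sin z)^2=\frac1{12}-\frac{35}{144\pi^2}\,,
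\end{equation}
the second moment of the rescaled segment about its midpoint is
\begin{equation}
Q=\mu_kV^2,\qquad\mu_k=\frac{k}{12}-\frac{35}{144\pi^2k}\,.
\end{equation}
The odd moments vanish by symmetry. By isotropy we may average over $\mathbf{u}$, which turns the spatial integral in Eq.\ (\ref{W}) into $k^{3/2}I(V)$. Here $I(V)=\int\mathrm{d}^3X\,(1-\sin y/y)$, and $y$ is the modulus of the field of the rescaled segment.

Let $\vartheta$ be the angle to the segment and $Q_4$ its fourth moment. The multipole expansion gives $y=X^{-2}(1+c_1X^{-2}+c_2X^{-4}+\dots)$ with
\begin{equation}
c_1=3QP_2(\cos\vartheta)\,,\qquad c_2=5Q_4P_4(\cos\vartheta)+\tfrac92Q^2\sin^2\vartheta\cos^2\vartheta\,.
\end{equation}
Inversion yields $X^3=y^{-3/2}[1+\frac32c_1y+(\frac32c_2-\frac98c_1^2)y^2+\dots]$. The angular means of $c_1$, $c_1^2$ and $c_2$ are $0$, $9Q^2/5$ and $3Q^2/5$. The volume in which the field exceeds $y$ therefore differs from that for a point charge by
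\begin{equation}\label{volume}
\delta\Omega(y)=-\tfrac{3\pi}{2}Q^2y^{1/2}+O(V^6y^{3/2})\,.
\end{equation}
The field of a positively charged segment has no zero and diverges on approaching the segment. For $y<c/V^2$ with a small constant $c$, the surface of constant field thus lies entirely in the far zone. There the series converges and may be differentiated.

As $\delta\Omega$ vanishes at $y=0$ and $y=\infty$, we have
\begin{equation}
I(V)-I_0=\int_0^\infty\frac{\sin y}{y}\,\mathrm{d}\,\delta\Omega(y)
=-\frac{3\pi}{4}Q^2\int_0^\infty\mathrm{d}y\,\frac{\sin y}{y^{3/2}}+O(V^5)\,.
\end{equation}
For the error term, note that the region $y>c/V^2$ has volume $O(V^3)$ and that $|\sin y/y|=O(V^2)$ there. The remainder in Eq.\ (\ref{volume}) and the extension of the last integral to infinity also contribute $O(V^5)$. That integral equals $\sqrt{2\pi}$, so $I(V)/I_0=1-\frac{45}{32}Q^2+O(V^5)$. With $\langle V^4\rangle_a=15\sigma_a^4$ we find, at fixed $k$,
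\begin{equation}\label{motion}
W_k=k^{3/2}I_0L^3\sum_a\rho_a\left[1-\frac{675}{32}\mu_k^2\sigma_a^4+O(\sigma_a^5)\right].
\end{equation}
There is no term linear in the temperature.

\subsection{Screening}
\label{screening}

We now go beyond assumption (ii) and allow for correlations between the carriers. We neglect their motion and take a neutral plasma at a single temperature. Then $\mathrm{e}^{-B}$ is the Gibbs average of $\exp[\mathrm{i}\sum_iq_i\varphi(\mathbf{X}_i)]$ with $\varphi=\mathbf{u}\cdot\mathbf{X}/X^3$. As is known from microfield theory \cite{iglesias1983}, this is a ratio of partition functions with and without the imaginary potential $-\mathrm{i}k_{\rm B}T\varphi$.

We evaluate the ratio in the Poisson--Boltzmann approximation, the nonlinear extension of static Debye screening. If $\mathrm{i}k_{\rm B}T\eta$ is the induced potential, the densities are $\rho_{\rm eh}\mathrm{e}^{\pm\mathrm{i}(\varphi-\eta)}$, and Poisson's equation reads $-\nabla^2\eta=K^2\sin(\varphi-\eta)$. The corresponding change of the grand potential gives
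\begin{equation}\label{PB}
B=2\rho_{\rm eh}L^3\min_\eta\int\mathrm{d}^3X\left[\frac{|\nabla\eta|^2}{2K^2}+1-\cos(\varphi-\eta)\right].
\end{equation}
We take the branch on which $\eta$, like $\varphi$, is odd under reflection in the plane $\mathbf{u}\cdot\mathbf{X}=0$. No further approximation is needed to show that
\begin{equation}\label{bounds}
1-\frac{5K}{4\sqrt{2\pi}}\;\le\;\frac{B}{B_0}\;\le\;1-\frac{5K}{4\sqrt{2\pi}}+\frac{5}{14}K^2 .
\end{equation}

Consider first $\mathcal{Q}[\eta]=\int\mathrm{d}^3X\,[|\nabla\eta|^2/2K^2+\eta^2/2-\varphi\eta]$. Its minimiser and minimum are
\begin{equation}
\eta_0=\varphi\left[1-(1+KX)\mathrm{e}^{-KX}\right],\qquad\mathcal{Q}[\eta_0]=-\frac12\int\mathrm{d}^3X\,\varphi\eta_0=-\frac{2\pi}{3}K\,.
\end{equation}

For the lower bound, let $d\le|\varphi|$ be the distance of $\varphi$ from the nearest multiple of $2\pi$, and write $z_+=\max(z,0)$. Then
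\begin{equation}\label{pointwise}
\cos\varphi-\cos(\varphi-\eta)\ge-\int_{(d-|\eta|)_+}^{d}\mathrm{d}z\,\sin z\ge\frac12\left[(|\varphi|-|\eta|)_+^2-\varphi^2\right].
\end{equation}
The second step uses $\sin z\le z$ and the fact that the resulting integral increases with $d$. In the half space $\varphi>0$, on whose boundary $\eta=0$, we can now replace $\eta$ by $|\eta|$ without changing the gradient term. The remaining functional has the integrand $|\nabla\eta|^2/2K^2+[(\varphi-\eta)_+^2-\varphi^2]/2$ and is convex. It is stationary at $\eta_0$, because $0\le\eta_0\le\varphi$, so $\eta_0$ minimises it. Adding both half spaces, the integral in Eq.\ (\ref{PB}) is at least $I_0-2\pi K/3$.

For the upper bound we insert $\eta_0$. With $G(z)=z^2/2+\cos z-1$, the integral becomes $I_0+\mathcal{Q}[\eta_0]+\int\mathrm{d}^3X\,[G(\varphi)-G(\varphi-\eta_0)]$. Since $G$ is convex and $|\eta_0|\le K^2|\mathbf{u}\cdot\mathbf{X}|/2X$, the last term is at most
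\begin{equation}
\frac{K^2}{2}\int\mathrm{d}^3X\,\frac{|\mathbf{u}\cdot\mathbf{X}|}{X}\,|\varphi-\sin\varphi|
=\frac{2\pi K^2}{7}\int_0^\infty\mathrm{d}y\,\frac{y-\sin y}{y^{5/2}}=\frac{4\pi}{21}\sqrt{2\pi}\,K^2 .
\end{equation}
Division by $I_0$ gives Eq.\ (\ref{bounds}).

\section{Results}

We define the contrast of the series as the modulus of $\int_0^1\mathrm{d}x\,A(x)\mathrm{e}^{-2\pi\mathrm{i}x}=D_1\mathrm{e}^{-\gamma}$. It can be taken from a spectrum without fitting any line shape. According to Eqs.\ (\ref{D1}) and (\ref{motion}), uncorrelated charges reduce it by the factor $\mathrm{e}^{-B}$ with
\begin{equation}\label{main}
B=\frac{8\sqrt6\,\pi^3}{5}\,n^{15/2}\sum_a\rho_aa_{\rm X}^3\left[1-0.0727\,\sigma_a^4+O(\sigma_a^5)\right].
\end{equation}
For a neutral plasma, the leading term is $B_0\approx243\,\rho_{\rm eh}a_{\rm X}^3n^{15/2}$. It contains no adjustable parameter and depends neither on the quantum defects nor on the temperature.

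The phase of $D_1$ is unaffected. The lines therefore lose contrast while their mean position, as measured by this phase, stays fixed on the scale of their spacing. This agrees with the observations of Ref.\ \cite{heckoetter2018}. A shift proportional to $\rho_{\rm eh}n^4$ \cite{semkat2019,stolz2022} is of order $n^{-1/2}\Delta_n$ at fixed $B$ and lies beyond our accuracy.

The modulus of $D_1$ links the oscillator strength to the line width. Suppose the spectrum is represented by Lorentzians of strength $f$ and full width $\Gamma_0+\Gamma$ on a flat background. Its contrast is then $(f/f^{(0)})\exp(-\gamma-\pi\Gamma/\Delta_n)$. Any such representation that reproduces the contrast must satisfy
\begin{equation}\label{tradeoff}
\ln\frac{f^{(0)}}{f}+\frac{\pi\Gamma}{\Delta_n}=B\,.
\end{equation}
The absorption per level spacing is conserved. A fit may thus report the effect as bleaching or as broadening, depending on how it treats the background, but the sum is fixed.

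Table \ref{tab} evaluates Eq.\ (\ref{bounds}) for $m_{\rm e}=0.985\,m_0$, $m_{\rm h}=0.575\,m_0$ and $\varepsilon_{\rm b}=7.5$ \cite{amer2026}, i.e., $a_{\rm X}=1.093$~nm and $\mathrm{Ry}=87.8$~meV. The $\sigma_a^4$ term of Eq.\ (\ref{main}) is below 0.3\,\% for all entries. All listed lines lie on the bound side of the Mott boundary given by the band-edge shift of Ref.\ \cite{stolz2022}, which is 0.39~meV and 0.69~meV at the two densities.

\begin{table}[ht]
\caption{Relative contrast $\mathrm{e}^{-B}$ at $T=10$~K, and the additional full width $\Gamma$ that Eq.\ (\ref{tradeoff}) requires if $f=f^{(0)}$. The intervals are the screening bounds (\ref{bounds}). They do not include corrections for finite $n$ or beyond mean field.}
\label{tab}
\begin{center}
\begin{tabular}{cccccc}
\hline\noalign{\smallskip}
$\rho_{\rm eh}$ (cm$^{-3}$) & $n$ & $B_0$ & $K$ & $\mathrm{e}^{-B}$ & $\Gamma$ (\textmu eV)\\
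\noalign{\smallskip}\hline\noalign{\smallskip}
$10^{10}$ & 12 & 0.39 & 0.40 & 0.71--0.73 & 10--11\\
$10^{10}$ & 14 & 1.25 & 0.58 & 0.35--0.42 & 18--22\\
$10^{11}$ & 8 & 0.19 & 0.45 & 0.85--0.87 & 15--18\\
$10^{11}$ & 9 & 0.46 & 0.61 & 0.68--0.73 & 24--29\\
$10^{11}$ & 10 & 1.00 & 0.79 & 0.43--0.55 & 33--47\\
$10^{11}$ & 11 & 2.05 & 1.01 & 0.17--0.37 & 42--75\\
\noalign{\smallskip}\hline
\end{tabular}
\end{center}
\end{table}

The case $\rho_{\rm eh}=10^{11}$~cm$^{-3}$, $T=10$~K was treated in Ref.\ \cite{semkat2021}. For $n=10$, the values reported there put the left-hand side of Eq.\ (\ref{tradeoff}) below 0.04, even if the quoted width is read as a half width. We find $B\ge0.6$, so the contrast is about halved. The two theories contain different processes. The effective potential of Ref.\ \cite{semkat2021} is of second order in the coupling to the plasma, has free pairs as intermediate states, and is diagonal in $l$. It omits the mixing with nearby bound states of other $l$ in the instantaneous field of the carriers. This mixing is non-perturbative: for perturbers of charge $q$, Eq.\ (\ref{static}) gives $B_0\propto|q|^{3/2}$.

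For the Coulomb Hamiltonian of Ref.\ \cite{semkat2021} and slow, uncorrelated carriers, the entire spectrum is explicit,
\begin{equation}\label{coulomb}
A(x)=1+2\sum_{k=1}^\infty\mathrm{e}^{-\gamma k-B_0k^{3/2}}\cos2\pi kx\,.
\end{equation}
The coefficients are averages of $\mathrm{e}^{-sk^2}$ over a positive random variable $s$. This variable is the sum of two one-sided stable variables, of indices $1/2$ and $3/4$, and it grows with $B_0$. By Jacobi's product formula, $1+2\sum_k\mathrm{e}^{-sk^2}\cos2\pi kx$ is smallest at $x=1/2$, and its value there increases with $s$. The visible oscillator strength, defined as the area of a line above the adjacent minima, is therefore $1-A(1/2)$. Relative to its value without plasma, it is
\begin{equation}\label{fvis}
\frac{f_{\rm vis}}{f_{\rm vis}^{(0)}}=(1+\mathrm{e}^{\gamma})\sum_{k=1}^\infty(-1)^{k+1}\mathrm{e}^{-\gamma k-B_0k^{3/2}},
\end{equation}
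which falls monotonically from one to zero with increasing density. In this case the plasma always bleaches the lines. With $\gamma=0.32$, from the phonon widths listed in Ref.\ \cite{krueger2020}, the ratio is 0.57 at $B_0=1$ and 0.086 at $B_0=3$.

Quantum defects first affect the plasma-induced damping at the second return. For charges at rest, Eqs.\ (\ref{Dfull}) and (\ref{static}) give
\begin{equation}\label{D2}
\frac{D_2}{\mathrm{e}^{2\pi\mathrm{i}\delta_1}}=\mathrm{e}^{-2^{3/2}B_0}
+\sum_l\left(\mathrm{e}^{2\pi\mathrm{i}\delta_l}-1\right)\frac{2l+1}{2}\int_{-1}^1\mathrm{d}z\,zP_l(z)\,\mathrm{e}^{-B_0(2+2z)^{3/4}}.
\end{equation}
For large $B_0$ the end point $z=-1$ dominates. With $\frac14\int_0^\infty\mathrm{d}y\,\exp(-y^{3/4})\approx0.298$,
\begin{equation}\label{echo}
|D_2|\simeq0.298\,B_0^{-4/3}\,\Big|\sum_l(-1)^l(2l+1)\left(\mathrm{e}^{2\pi\mathrm{i}\delta_l}-1\right)\Big|\,.
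\end{equation}
This slow decay is an echo. The core reverses the dipole of the pair, and the second orbit undoes the phase of the first. If the carriers move, $\mathbf{E}_1$ and $\mathbf{E}_2$ are singular on different segments and cannot cancel. Then $W_2$ is continuous and strictly positive on the compact set of directions $(\mathbf{u}_1,\mathbf{u}_2)$, and $D_2$ falls exponentially with the density. Impurities and slow carriers thus have the same effect on $D_1$, but only impurities leave an algebraically decaying modulation at half the level spacing.

We finally compare with other work. If the lines become undetectable at a fixed value of $B$, Eq.\ (\ref{main}) puts the apparent band edge at $-\mathrm{Ry}/n_{\rm max}^2\propto-\rho^{4/15}$. The exponent $4/15\approx0.267$ is close to the empirical value $0.254\pm0.011$ of Ref.\ \cite{krueger2020}. The two spectra modelled there have $n_{\rm max}\approx25$ at $1.2\times10^9$~cm$^{-3}$ and $n_{\rm max}\approx13$ at $10^{11}$~cm$^{-3}$. They correspond to $B_0=5.8$ and $3.6$, i.e., to residual contrasts of 0.3\,\% and 3\,\%.

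For mobile carriers, Ref.\ \cite{amer2026} infers a critical density proportional to $n^{-10}$ from a Born estimate and to about $n^{-8}$ to $n^{-9}$ from simulations. Both refer to population decay without $l$-mixing. For the optical contrast of slow, unscreened carriers, the exponent is $-15/2$.

In Ref.\ \cite{stolz2022}, the spectra at high pump power were fitted with $f=f^{(0)}$. They required an additional width growing with an exponent $3.3\pm0.2$. For such a fit, Eqs.\ (\ref{bounds}) and (\ref{tradeoff}) give $\Gamma\propto\rho_{\rm eh}n^{9/2}[1-0.50\,K+O(K^2)]$ with $K\propto n^{5/2}$. Screening thus lowers the exponent from $9/2$ in the direction of the measured value. We have not fitted these data.

\section{Conclusions and outlook}

We have obtained the absorption spectrum of a Rydberg series in an ideal classical plasma for $n\to\infty$, without an expansion in the density or in the exciton-carrier coupling. Its contrast obeys the law (\ref{main}) for all quantum defects, and Eq.\ (\ref{tradeoff}) fixes the combined amount of bleaching and broadening. At $10^{11}$~cm$^{-3}$, 10~K and $n=10$, this amount is more than ten times that allowed by the effective plasma Hamiltonian. Free carriers therefore cannot be excluded as a cause of bleaching, although impurities may well dominate in unpumped samples.

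Equations (\ref{A})--(\ref{motion}) are asymptotically exact within the model of Sect.\ \ref{states}. The bounds (\ref{bounds}) rest in addition on the static mean-field approximation. We have no error bound at finite $n$. For $n=10$ and $T=10$~K, the neglected parameters $2n^2/L$, $\Delta_n/k_{\rm B}T$ and $1/(Lk_{\rm B}T)$ are all about 0.2. Replacing $n$ by $n-\delta_1$ with $\delta_1\approx0.23$ lowers $B_0$ there by 16\,\%. The entries of Table \ref{tab} should accordingly be read as leading-order values.

The next steps are the corrections for finite $n$, which contain the line shifts, and a joint treatment of motion and screening. Experimentally, the first Fourier coefficient of a measured series would give the total density of charges when screening is weak. The second could show, through Eq.\ (\ref{echo}), whether these charges move.

\end{document}
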